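\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ds}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title{Sparse, Exchangeable and Projective Maximum-Entropy\\ Random Graphs: a Sharp Threshold at Exponent Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hoorn, Lippner and Krioukov asked for random graphs with a given degree distribution that are at once sparse, exchangeable, projective and unbiased, that is, of maximum entropy. We prove that such an ensemble exists, with a projective map that looks only at degrees, if and only if the degree distribution $(p_k)$ makes $k(k-1)(k-2)p_k$ nondecreasing. Exchangeability, projectivity and maximality of entropy then hold exactly at every graph size. If we allow arbitrary projective maps and an entropy deficit $o(n)$, a distribution of finite variance is attainable if and only if it has no giant component. For power laws $p_k\propto k^{-\tau}$ with a giant component, the four requirements are therefore compatible precisely when $2<\tau\le3$. Linear preferential attachment also follows from the requirements. The ensembles are built from nested cores of one infinite random graph tuned to criticality.
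\end{abstract}

\tableofcontents

\section{Introduction}

Random graph models of real networks come in two kinds. Equilibrium models, such as the configuration model~\cite{Bol,MR}, fix the size of the graph and are as random as its degrees permit. They are the standard null models. Growing models, such as preferential attachment~\cite{BA}, add nodes one at a time and leave existing edges alone. They are the standard explanation of power laws. Growth usually leaves traces, for instance degree correlations, which distinguish a grown graph from a random graph with the same degrees~\cite{CHKNS}. We ask when a sparse graph can grow without leaving any trace.

\subsection{Four requirements}

Van der Hoorn, Lippner and Krioukov~\cite{HLK} proposed that a statistically sound network model should be
\begin{enumerate}[\upshape 1)]
\item \emph{sparse}: its degree distribution and average degree converge as the size $n$ grows;
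\item \emph{exchangeable}: node labels carry no information;
\item \emph{projective}: a smaller graph of the model is obtained from a larger one by removing nodes;
\item \emph{unbiased}: its entropy is maximal under the constraints on the degree distribution.
\end{enumerate}
They showed that the power-law hypersoft configuration model (HSCM) has properties 1, 2 and 4, and that for exponent $\tau=3$ a relabeled version has property 3 in place of property 2. They suggested that a less trivial projective map might give all four, and they left general degree distributions open. Kartun-Giles, Krioukov, Gleeson, Moreno and Bianconi~\cite{KKGMB} later described the combination of sparsity, exchangeability and projectivity as an outstanding problem. They noted that not even an asymptotically correct projective map was known for the exchangeable HSCM.

\subsection{Main results}

Call a projective map \emph{degree-based} if it uses only the degree sequence of the graph to choose the node to be removed. Our main result, Theorem~\ref{thm:main}, states that a degree distribution $p$ with finite positive mean admits an ensemble with all four properties and a degree-based map if and only if
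\begin{equation}\label{eq:crit}
 r_k:=k(k-1)(k-2)\,p_k\quad\text{is nondecreasing in }k .
\end{equation}
Unless all degrees are at most two, \eqref{eq:crit} forces $p_k\ge c\,k^{-3}$ for large $k$. In every such ensemble a node of degree $k$ acquires edges at an average rate proportional to $(k+1)p_{k+1}/p_k\ge k-2$ (Proposition~\ref{prop:pa}). So both a heavy tail and preferential attachment are consequences of the requirements.

The need for a heavy tail does not come from the restriction to degree-based maps. Theorem~\ref{thm:any} allows every projective map and an entropy deficit $o(n)$. It shows that a distribution of finite variance is attainable if and only if it has no giant component. If it has one, then keeping the graph unbiased as it grows requires destroying a positive fraction of its edges.

For power laws with a giant component the two theorems meet (Corollary~\ref{cor:power}):
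\begin{center}
\emph{the four requirements are compatible if and only if $2<\tau\le3$.}
\end{center}
This is the range of exponents most often reported for real networks. The same threshold governs the HSCM itself (Proposition~\ref{prop:hscm}).

\subsection{Exchangeability and projectivity}

If the projective map removes the node with the last label, then exchangeability makes the probability of an edge independent of $n$, and the graphs are dense or empty. In this setting, arrays for which the degrees are a sufficient statistic were studied by Lauritzen~\cite{Lau}. For sparse graphs the map must look at the graph. Once it may do so, any growing model becomes exchangeable under random relabeling and stays projective. The real difficulty is to reconcile projectivity with unbiasedness.

Earlier constructions give up or modify a requirement. Graphex models~\cite{CF,VR} and edge-exchangeable models~\cite{CD} change the meaning of exchangeability. Spatial models~\cite{KO,SS} are sparse and projective but carry geometric information besides the degrees. The model of~\cite{KKGMB} is projective but not exchangeable, and the ensembles of~\cite{Bia} are exchangeable ensembles of fixed size. The closest positive results are the duality of Krioukov and Ostilli~\cite{KO}, which~\cite{HLK} applies to the HSCM at $\tau=3$, and the work of Zuev, Papadopoulos and Krioukov~\cite{ZPK}. The latter matches the HSCM asymptotically with a soft version of preferential attachment, but for $\tau\ne3$ it has to change edges between old nodes.

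\subsection{Other remarks}

The entropy estimates of~\cite{HLK} concern the leading order $n\log n$. That order cannot detect our threshold. If each new node joins a fixed number of uniformly chosen old nodes, the entropy is maximal to leading order although the degrees have a geometric tail. The obstruction to growth appears at order $n$.

Several ingredients come from earlier work. The kernel $(k+1)p_{k+1}/p_k$ appears in the rate equations of Ghoshal and Newman~\cite{GN} and Karrer and Ghoshal~\cite{KG} for networks of constant size. The borderline role of exponent three for $k$-cores was observed in~\cite{DGM}, and nested self-similar subgraphs were related to the absence of a percolation threshold in~\cite{SKB}. Our analysis of cores adapts the method of Janson and Luczak~\cite{JL} and Kim's cut-off line~\cite{Kim}. We pass from multigraphs to simple graphs by exponential bounds, as Bollob\'as and Riordan do~\cite{BR}.

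One case remains open. A distribution of infinite variance that violates~\eqref{eq:crit} might be attainable with a map that is not degree-based. Theorem~\ref{thm:any}(ii) excludes some of these distributions, but we do not classify them.

\subsection{Paper organization}

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:res} states the results and outlines the arguments, and Section~\ref{sec:proofs} proves them.

\section{Background information and definitions}\label{sec:def}

Graphs are finite and simple unless we say otherwise. We write $|G|$ for the number of nodes, $m(G)$ for the number of edges, and $N_k(G)$ for the number of nodes of degree $k$. An \emph{ensemble} is a sequence $(G_n)_{n\ge1}$, where $G_n$ is a random graph on $[n]=\{1,\dots,n\}$. It is \emph{exchangeable} if the law of each $G_n$ is invariant under permutations of $[n]$. ``With high probability'' (whp) means with probability tending to one.

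\subsection{Graph ensembles and their entropy}

Call $N(G)=(N_k(G))_{k\ge0}$ the \emph{histogram} of $G$, and let $\Omega(N)$ be the number of graphs on $[n]$ with histogram $N$. With $\S$ denoting Gibbs (Shannon) entropy, define the \emph{bias}
\begin{equation}\label{eq:bias}
 B[G_n]=\S[N(G_n)]+\E\log\Omega(N(G_n))-\S[G_n].
\end{equation}
This is the expected relative entropy of the conditional law of $G_n$ given its histogram, with respect to the uniform law. Equivalently, it is the amount by which $\S[G_n]$ falls short of the largest entropy of a random graph whose histogram has the same law.

The ensemble is \emph{unbiased} if $B[G_n]=0$ for every $n$, that is, if graphs with equal histograms are equally likely. Any maximizer of entropy under constraints on the histogram has this property. The ensemble is \emph{asymptotically unbiased} if $B[G_n]=o(n)$.

\subsection{Sparse graphs with a given degree distribution}

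Throughout, $p=(p_k)_{k\ge0}$ is a probability distribution with mean $\nu\in(0,\infty)$, and $D$ has law $p$. We call $p$ \emph{supercritical} if $\E[D(D-2)]>0$, which is the Molloy--Reed condition for a giant component~\cite{MR,BR}. Put
\[
 \delta(G)=\sum_{k\ge0}\Big|\frac{N_k(G)}{|G|}-p_k\Big|+\Big|\frac{2m(G)}{|G|}-\nu\Big| .
\]
An ensemble is \emph{sparse with degree distribution $p$} if $\E\,\delta(G_n)\to0$. These are the two constraints of~\cite{HLK}, imposed on typical graphs rather than only on average.

Since $\delta$ depends only on the degree sequence $\ds$, we also write $\delta(\ds)$. If $\delta(\ds_n)\to0$, the degrees are uniformly integrable: for each $\eps>0$ there is $K$ such that the degrees exceeding $K$ sum to at most $\eps n$ for large $n$. In particular, any $o(n)$ nodes have total degree $o(n)$.

\subsection{Projectivity}

An ensemble is \emph{projective} if for every $n\ge2$ there are probability distributions $\pi_n(\cdot\mid G)$ on $[n]$ with the following property. If $v_n$ is drawn from $\pi_n(\cdot\mid G_n)$, then $G_n-v_n$, with the labels above $v_n$ lowered by one, has the law of $G_{n-1}$. Composing these maps couples the graphs so that each is, up to relabeling, an induced subgraph of the next. Read forwards, this is a growth process whose newest node is $v_n$. The map is \emph{degree-based} if $\pi_n(\cdot\mid G)$ depends only on the degree sequence of $G$.

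\subsection{Configuration models}

In the \emph{pairing model} with degree sequence $\ds$, node $i$ has $d_i$ half-edges, and the $M=\sum_id_i$ half-edges are paired uniformly at random. Conditioned on being simple, the resulting multigraph is uniform among the graphs with degrees $\ds$. Its local limit is the tree $\mathcal T$ in which the root has $D$ children and every other node independently has $k-1$ children with probability $kp_k/\nu$. We use two known facts.
\begin{enumerate}[\upshape (F1)]
\item If the degrees are bounded and $M$ has order $n$, the probability that the multigraph is simple is bounded away from zero~\cite{Bol}.
\item Let $\delta(\ds_n)\to0$ and $\eps>0$, and let $\mathcal P$ be a property of rooted graphs determined by a ball of fixed radius. Then for some $c>0$ and all large $n$, the number of nodes with property $\mathcal P$ is within $\eps n$ of $n\P(\mathcal T\in\mathcal P)$ with probability at least $1-e^{-cn}$~\cite[Theorem~11]{BR}.
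\end{enumerate}

In the \emph{soft configuration model} (SCM) with weights $x_i>0$, nodes $i$ and $j$ are joined independently with probability $x_ix_j/(1+x_ix_j)$. The probability of a graph is proportional to $\prod_ix_i^{d_i}$, so it depends only on the degrees~\cite{PN}.

The HSCM with exponent $\tau=\alpha+1>2$ is the SCM with $x_i=Y_i/\sqrt{\nu n}$. Here the $Y_i$ are independent, with $\P(Y_i>y)=(y_0/y)^\alpha$ for $y\ge y_0=\nu(1-1/\alpha)$. Its degree distribution is~\cite{HLK}
\begin{equation}\label{eq:hscm}
 p_k=\E\big[e^{-Y_1}Y_1^k/k!\big]=\alpha y_0^\alpha\,\Gamma(k-\alpha,y_0)/k! .
\end{equation}

\section{Results}\label{sec:res}

\subsection{Main result}

\begin{theorem}[The four requirements]\label{thm:main}
The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item There is an ensemble that is sparse with degree distribution $p$, exchangeable, unbiased, and projective with a degree-based map.
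\item The sequence $r_k=k(k-1)(k-2)p_k$ is nondecreasing.
\end{enumerate}
\end{theorem}

The distributions in (b) are the finite-mean mixtures of the point masses at $0,1,2$ and the laws
\[
 p^{(\theta)}_k=\frac{2(\theta-1)(\theta-2)}{k(k-1)(k-2)}\,\ind\{k\ge\theta\},\qquad\theta\ge3 .
\]
The latter are the Barab\'asi--Albert degree distributions shifted by two.

The construction starts from an infinite SCM whose weights have intensity close to a multiple of $x^{-3}dx$. A Poisson variable mixed over this intensity gives degree $k\ge3$ the mass $1/(k(k-1)(k-2))$. We give each node a threshold $\theta$, with frequency $r_\theta-r_{\theta-1}$, and repeatedly discard nodes whose degree is below their threshold. This multiplies the mass at $k$ by $r_k$, which gives $p_k$. The discarding looks only at degrees, so it creates no bias. The resulting process is exactly critical at every scale, and we stabilize it by a perturbation that vanishes slowly.

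\subsection{Preferential attachment is forced}

\begin{proposition}\label{prop:pa}
In an ensemble as in Theorem~\ref{thm:main}(a), let $d(v_n)$ be the degree of $v_n$ in $G_n$, and let $X_{n,k}$ be the number of its neighbors of degree $k$ in $G_n$. For every $k\ge0$, as $s\to\infty$,
\begin{align}
 \frac1s\sum_{n=s+1}^{2s}\E X_{n,k}&\to\frac{kp_k}{2},\label{eq:flux}\\
 \frac1s\sum_{n=s+1}^{2s}\P(d(v_n)=k)&\to b_k:=\frac{(k+1)p_{k+1}-(k-2)p_k}{2}.\label{eq:birth}
\end{align}
\end{proposition}

Thus, when $p_k>0$, a node of degree $k$ gains an edge in step $n$ at the average rate $(k+1)p_{k+1}/(2np_k)$. For $p_k\propto k^{-\tau}$ this is $(k+1-\tau+O(1/k))/(2n)$. The slope is the same for every exponent. What depends on $\tau$ is the tail of the degree distribution $(b_k)$ of newborn nodes.

\subsection{Arbitrary projective maps}

\begin{theorem}[Unbiased growth needs infinite variance]\label{thm:any}
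Let $(G_n)$ denote an asymptotically unbiased ensemble that is sparse with degree distribution $p$.
\begin{enumerate}[\upshape (i)]
\item If $p$ is supercritical and $\E D^2<\infty$, then $(G_n)$ is not projective. More precisely, there is $\beta=\beta(p)>0$ such that for every sufficiently small $t>0$ and every coupling, whp more than $\beta tn$ edges must be removed from $G_{\lfloor tn\rfloor}$ to make it isomorphic to a subgraph of $G_n$.
\item If $p_1=p_2=0$ and $(G_n)$ is projective, then $\limsup_{k\to\infty}k^2\,\P(D\ge k)\ge\nu/24$.
\item If $p$ is not supercritical, there is such an ensemble that is exchangeable and projective.
\end{enumerate}
\end{theorem}

The order $k^{-2}$ in (ii) is attained by the laws $p^{(\theta)}$. The reason for (i) is that a supercritical graph contains a number of independent cycles proportional to its size, and growth preserves them. In a much larger unbiased graph of finite variance, every subgraph of that size is almost a forest.

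\subsection{Power laws and the HSCM}

\begin{corollary}[Sharp threshold]\label{cor:power}
Let $\tau>2$, and let $p$ be either the power law $p_k\propto k^{-\tau}$, $k\ge k_0\ge1$, or the distribution~\eqref{eq:hscm}. If $\tau\le3$, there is a sparse, exchangeable, projective and unbiased ensemble with degree distribution $p$. If $\tau>3$ and $p$ is supercritical, there is none, even if it is only required to be asymptotically unbiased.
\end{corollary}

Supercriticality is automatic if $k_0\ge2$ in the first case, or if $\nu\ge1$ in the second.

To obtain exact projectivity at $\tau=3$, the authors of~\cite{HLK} replace the size parameter of the HSCM by a Gamma variable. We make the same kind of adjustment. The \emph{adjusted HSCM} has weights $x_i=Y_i/\sqrt{\nu T_{n+1}}$, where $T_{n+1}$ is an independent Gamma variable with shape $n+1$ and rate one.

\begin{proposition}\label{prop:hscm}
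The HSCM and the adjusted HSCM are exchangeable, unbiased, and sparse with degree distribution~\eqref{eq:hscm}. If $\tau\le3$, the adjusted HSCM is projective with a degree-based map. If $\tau>3$ and \eqref{eq:hscm} is supercritical, neither model has any projective map.
\end{proposition}

\section{Proofs}\label{sec:proofs}

Sections~\ref{ssec:del} and~\ref{ssec:core} contain the technical tools. Theorem~\ref{thm:main} and Proposition~\ref{prop:pa} are proved in Sections~\ref{ssec:suff} and~\ref{ssec:nec}, Theorem~\ref{thm:any} in Section~\ref{ssec:any}, and the statements on power laws in Section~\ref{ssec:power}.

\subsection{Technical results on node removal}\label{ssec:del}

\begin{lemma}\label{lem:sandwich}
There is $C=C(\nu)\ge1$ with the following property. If $H\subset K\subset H'$ are nested induced subgraphs with $\delta(H),\delta(H')\le\eta\le1$ and $|H'|\le(1+\eta)|H|$, then $\delta(K)\le C\eta$.
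\end{lemma}

\begin{proof}
We have $2m(H')-2m(H)\le(\nu+\eta)|H'|-(\nu-\eta)|H|\le(\nu+3)\eta|H|$. Passing from $H'$ to $K$ removes at most $\eta|H|$ nodes and at most $m(H')-m(H)$ edges. Each removed edge changes the degree of at most one remaining node. So $\delta$ changes by $O(\eta)$.
\end{proof}

Call a random graph $K$ with nodes in $\mathbb N$ \emph{degree-determined} if $\P(K=H)$ depends only on the node set of $H$ and the degrees of its nodes. A \emph{rule} selects a node $u(H)$ of $H$ as a function of the same data.

\begin{lemma}\label{lem:delete}
Let $u$ be a rule.
\begin{enumerate}[\upshape (a)]
\item If $K$ is degree-determined and nonempty, then $K-u(K)$ is degree-determined.
\item Suppose that $K_n$ is degree-determined, $|K_n|=n$, and $K_{n-1}=K_n-u(K_n)$ for all $n$. Let $G_n$ be $K_n$ with uniformly random labels from $[n]$. Then $(G_n)$ is exchangeable, unbiased, and projective with a degree-based map. The same is true if the hypotheses hold conditionally on some auxiliary random variable.
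\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $H'$. For $v\notin V(H')$ and $A\subset V(H')$, let $H_{v,A}$ be $H'$ together with the node $v$ joined to $A$. Then
\[
 \P(K-u(K)=H')=\sum_{v,A}\P(K=H_{v,A})\,\ind\{u(H_{v,A})=v\}.
\]
Each term depends on $H'$ only through its node set and degrees.

(b) Let $v_n$ be the label given to $u(K_n)$. Summing over injections $\iota:[n]\to\mathbb N$,
\[
 \P(G_n=G,\ v_n=v)=\frac1{n!}\sum_\iota\P(K_n=\iota G)\,\ind\{u(\iota G)=\iota(v)\}.
\]
This depends only on $v$ and the degree sequence of $G$, and it still does after averaging over an auxiliary variable. Hence $\P(G_n=G)$ depends only on the degree sequence, and by exchangeability only on the histogram. The map $\pi_n(v\mid G)=\P(v_n=v\mid G_n=G)$ is degree-based, and it produces a uniformly labeled copy of $K_{n-1}$.
\end{proof}

\subsection{Cores of the soft configuration model}\label{ssec:core}

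Suppose that each node $i$ has a \emph{threshold} $\theta_i\in\{0,1,2,\dots\}$. The \emph{core} of a graph is the largest induced subgraph in which every node has degree at least its threshold. It is reached by removing nodes that are below threshold, in any order.

\begin{lemma}\label{lem:core}
Consider a sequence of SCMs indexed by $L\to\infty$, with weights $w_i/\sqrt L$ and uniformly bounded thresholds $\theta_i$. Let $\mu_L$ put mass $1/L$ on each pair $(\theta_i,w_i)$. Assume that $\mu_L$ converges weakly to a finite measure $\mu$, and that $W_L:=\int w\,d\mu_L\to W:=\int w\,d\mu\in(0,\infty)$. Put
\[
 \Phi(z)=\int w\,\P(\Po(wz)\ge\theta-1)\,d\mu ,
\]
and suppose that, for some $q>0$, we have $\Phi(z)>z$ on $(0,q)$ and $\Phi(z)<z$ on $(q,\infty)$.

Then for every $\eps>0$ and $k\ge0$ there is $c>0$ such that the following holds for large $L$ with probability at least $1-e^{-cL}$. The number of edges of the core is within $\eps L$ of $Lq^2/2$, and the number of its nodes of degree at least $k$ is within $\eps L$ of
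\[
 L\int\P\big(\Po(wq)\ge\max(k,\theta)\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Call an event \emph{very likely} if it fails with probability at most $e^{-cL}$ for some $c>0$ and all large $L$.

\emph{Reduction to a multigraph.} Place $\Po(\lambda_{ij})$ edges between $i$ and $j$, where $\lambda_{ij}=w_iw_j/L$, and $\Po(\lambda_{ii}/2)$ loops at $i$, all independently. Conditioned on being simple, this is the SCM. Moreover,
\[
 -\log\P(\text{simple})=\frac12\sum_i\lambda_{ii}+\sum_{i<j}\big(\lambda_{ij}-\log(1+\lambda_{ij})\big).
\]
The weights $w_i$ are uniformly integrable, so $\max_iw_i=o(L)$ and the first sum is $o(L)$. In the second sum each term is at most $\min(\lambda_{ij},\lambda_{ij}^2)$. Pairs with both weights at most $K$ contribute $O(K^4)$, and the other pairs contribute at most $LW_L\int_{w>K}w\,d\mu_L$. Hence $\P(\text{simple})=e^{-o(L)}$, and it suffices to prove the lemma for the multigraph.

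The multigraph has $m\sim\Po(LW_L^2/2)$ edges. It can be generated by assigning each of $2m$ half-edges independently to a node, chosen with probability proportional to $w_i$, and then pairing them uniformly.

\emph{Heights.} Give the half-edges independent uniform heights in $[0,W_L]$. Let $A_i(z)$ count the half-edges of $i$ with height below $z$, and put
\[
 R_k(z)=\sum_i\ind\{A_i(z)\ge\max(k,\theta_i)\},\qquad H(z)=\sum_iA_i(z)\,\ind\{A_i(z)\ge\theta_i\}.
\]
If the number of half-edges were $\Po(LW_L^2)$, the $A_i(z)$ would be independent $\Po(w_iz)$ variables. Then $R_k(z)$ would be a sum of $O(L)$ independent bounded variables, and $H(z)$ would be a Poisson variable minus such a sum. So Chernoff bounds would apply to both. The true number of half-edges very likely differs from $\Po(LW_L^2)$ by an arbitrarily small multiple of $L$, and one half-edge changes $R_k$ and $H$ by a bounded amount. Both functions are monotone in $z$. Hence, for each $\eta>0$, it is very likely that for all $z\in[0,W_L]$
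\begin{equation}\label{eq:RH}
 \Big|\frac{R_k(z)}L-\int\P\big(\Po(wz)\ge\max(k,\theta)\big)\,d\mu\Big|\le\eta,\qquad\Big|\frac{H(z)}L-z\Phi(z)\Big|\le\eta .
\end{equation}

\emph{Exploration.} We generate the pairing using a line that starts at height $W_L$. A node is \emph{light} if it has fewer unpaired half-edges than its threshold, and \emph{heavy} otherwise. In each step, choose an unpaired half-edge without looking at heights, taking one at a light node if possible. Lower the line to the highest other unpaired half-edge, and pair the two. Given the past, the unpaired half-edges have independent uniform heights below the line. So the partner is uniform, and the pairing has the correct law.

Let $z_j$ be the height of the line when $2j$ half-edges are unpaired. The ratios $z_{j-1}/z_j$ are independent, and each is the maximum of $2j-1$ uniform variables. Thus
\[
 \log(W_L/z_j)=\sum_{i=j+1}^m\frac{E_i}{2i-1},
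\]
with independent standard exponential $E_i$. The mean is $\frac12\log(m/j)+O(1/j)$. Apply Bernstein's inequality for $j$ above a small multiple of $L$, and use monotonicity for smaller $j$. This shows that, very likely,
\begin{equation}\label{eq:line}
 \max_j\big|z_j-\sqrt{2j/L}\big|\le\eta .
\end{equation}

Let $j^*$ be the largest $j$ at which no light node has an unpaired half-edge. Every edge revealed until then has a light end. So at that moment the heavy nodes and the unpaired half-edges form the core. Until then, a heavy node loses half-edges only to the line. Hence, for $j\ge j^*$, node $i$ is heavy exactly when $A_i(z_j)\ge\theta_i$, and it then has $A_i(z_j)$ unpaired half-edges. By \eqref{eq:RH} and \eqref{eq:line}, the number of unpaired half-edges at light nodes is
\[
 2j-H(z_j)=L\big(z_j^2-z_j\Phi(z_j)+O(\eta)\big),\qquad j\ge j^* .
\]
This number is nonnegative, and it vanishes at $j^*$.

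The continuous function $z^2-z\Phi(z)$ is positive above $q$ and negative on $(0,q)$. Also $q\le W$, because $\Phi\le W$. Fix a small $\eps'>0$ and take $\eta$ much smaller. Then $z_{j^*}<q+\eps'$. By \eqref{eq:line}, some $z_j$ is within $2\eta$ of $q-\eps'$. The right side of the last display is negative for this $j$, so $j<j^*$. Therefore $|z_{j^*}-q|\le2\eps'$. The core has $j^*$ edges and $R_k(z_{j^*})$ nodes of degree at least $k$, so \eqref{eq:RH} and \eqref{eq:line} give the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: construction}\label{ssec:suff}

We assume (b) and prove (a).

\subsubsection{Frequencies of the thresholds}

For $q\in(0,1]$ let
\[
 I_k(q)=\int_q^\infty y^{-3}\,\P(\Po(y)=k)\,dy .
\]
As $q\downarrow0$, $I_k(q)$ increases to $1/(k(k-1)(k-2))$ for $k\ge3$. The functions $I_0,I_1,I_2$ diverge, at the rates $q^{-2}$, $q^{-1}$ and $\log(1/q)$. Define
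\[
 \hat c_\theta(q)=\begin{cases}p_\theta/I_\theta(q),&\theta\le2,\\ (r_\theta-r_{\theta-1})\max(1-\theta q,0),&\theta\ge3,\end{cases}
 \qquad P_k(q)=I_k(q)\sum_{\theta\le k}\hat c_\theta(q).
\]
By (b), the $\hat c_\theta$ are nonnegative. They are continuous, and only finitely many are nonzero when $q$ is bounded away from zero. We claim that
\begin{equation}\label{eq:Pk}
 \sum_k(1+k)\,|P_k(q)-p_k|\to0\qquad\text{as }q\downarrow0 .
\end{equation}
For $k\le2$ this follows from the three rates of divergence. For $k\ge3$, the terms with $\theta\ge3$ increase to $r_k/(k(k-1)(k-2))=p_k$, and $\sum_k(1+k)p_k<\infty$. The terms with $\theta\le2$ contribute at most
\[
 (\hat c_0+\hat c_1+\hat c_2)\sum_{k\ge3}\frac{1+k}{k(k-1)(k-2)},
\]
which tends to zero. This proves \eqref{eq:Pk}.

Put $Z(q)=\sum_kP_k(q)$ and $S(q)=\sum_kkP_k(q)$. Fix $q_0\in(0,1]$ such that $S>0$ on $(0,q_0]$, and on this interval define
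\[
 c_\theta(q)=\frac{\hat c_\theta(q)}{S(q)},\qquad\sigma(q)=\frac{q^2Z(q)}{S(q)},\qquad
 \Delta(q)=\sum_k\Big|\frac{P_k(q)}{Z(q)}-p_k\Big|+\Big|\frac{S(q)}{Z(q)}-\nu\Big| .
\]
These functions are continuous. By \eqref{eq:Pk}, $\sigma$ is positive and bounded, and $\Delta(q)\to0$ as $q\downarrow0$.

\subsubsection{The infinite graph and its cores}

A \emph{schedule} is a continuous nonincreasing function $Q:[0,\infty)\to(0,q_0]$. Given a schedule, a node with threshold $\theta$ arrives at each time $u$ at which
\[
 \int_0^uc_\theta(Q(s))\,s\,ds
\]
first reaches a positive integer. Finitely many nodes arrive in any bounded interval. We number them in order of arrival, breaking ties by threshold. A node that arrives at time $u$ has weight $1/u$. Let $\Gamma$ be the SCM with these weights, and let $C(T)$ be the core of the subgraph induced by the nodes that have arrived by time $T$.

\begin{lemma}\label{lem:slow}
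For each $a\in(0,q_0]$ there are $\eta_a\in(0,1)$ and $T_a$ with the following property. If $Q$ is a schedule, $T\ge T_a$, $Q(T)\ge a$ and $Q(\eta_aT)-Q(T)\le\eta_a$, then with probability at least $1-e^{-T}$
\[
 \Big|\frac{|C(T)|}{\sigma(Q(T))\,T^2}-1\Big|\le a\qquad\text{and}\qquad\delta(C(T))\le\Delta(Q(T))+a .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $(Q,T)$ along which $T\to\infty$, $Q(T)\to q\in[a,q_0]$, and $Q(yT)\to q$ for each $y\in(0,1]$. We apply Lemma~\ref{lem:core} to this sequence, with $L=T^2$ and $w=T/u$ for a node that arrives at time $u$.

Up to time $T$ the thresholds are bounded, and the $c_\theta(Q(\cdot))$ are bounded by a constant $C_a$. For $y\in(0,1]$, the number of nodes with threshold $\theta$ that arrive by time $yT$ is $(c_\theta(q)y^2/2+o(1))T^2$. So $\mu_L\to\mu$, where the part of $\mu$ with threshold $\theta$ has density $c_\theta(q)w^{-3}$ on $[1,\infty)$. The $i$th node with a given threshold arrives no earlier than $\sqrt{2i/C_a}$. Hence the nodes with that threshold that arrive by time $yT$ have $\sum w\le C_ayT^2$. This gives uniform integrability, and so $W_L\to W$.

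Substitute $y=wz$ in the definition of $\Phi$, and use $y\,\P(\Po(y)=k-1)=k\,\P(\Po(y)=k)$. This gives
\[
 \frac{\Phi(z)}z=\sum_\theta c_\theta(q)\int_z^\infty y^{-2}\,\P(\Po(y)\ge\theta-1)\,dy=\sum_kk\,I_k(z)\sum_{\theta\le k}c_\theta(q).
\]
The right side is strictly decreasing in $z$. It equals $1$ at $z=q$, by the definition of $S(q)$. So Lemma~\ref{lem:core} applies with this $q$. The same substitution gives
\[
 \int\P(\Po(wq)=k)\,\ind\{k\ge\theta\}\,d\mu=\frac{q^2P_k(q)}{S(q)} .
\]
Thus, except with probability $e^{-cT^2}$, the quantities $|C(T)|/T^2$, $2m(C(T))/T^2$ and $N_k(C(T))/T^2$ are arbitrarily close to $\sigma(q)$, $q^2$ and $q^2P_k(q)/S(q)$, for any finite set of values of $k$. A finite set carries almost all of the mass of $(P_k(q))_k$. So both inequalities hold far enough along the sequence, a contradiction.
\end{proof}

We now fix the schedule. Let $a_j=q_0/j$, and choose times $0<U_1<U_2<\cdots$. Put $Q=q_0$ on $[0,U_1]$ and $Q(U_j)=a_j$, and interpolate linearly in $\log u$. If the ratios $U_{j+1}/U_j$ grow fast enough, then for all $j\ge2$ and $T\in[U_j,U_{j+1}]$ the hypotheses of Lemma~\ref{lem:slow} hold with $a=a_{j+1}$, and also $\sigma(Q(T))T^2\ge j$.

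So $\psi(T)=\sigma(Q(T))T^2$ is continuous, tends to infinity and is $O(T^2)$. As $T\to\infty$, with probability at least $1-e^{-T}$,
\begin{equation}\label{eq:cores}
 |C(T)|=(1+o(1))\,\psi(T),\qquad\delta(C(T))=o(1),
\end{equation}
where the error bounds are deterministic. The cores are nested, so $|C(T)|\to\infty$ almost surely.

\subsubsection{Removing one node at a time}

Let $\Gamma_N$ be the subgraph of $\Gamma$ induced by the first $N$ nodes, and let $C_N$ be its core. Consider the following rule:
\begin{quote}
if some node has degree below its threshold, remove the earliest such node; otherwise remove the latest node.
\end{quote}
Started from $\Gamma_N$, the rule first reaches $C_N$. If $i$ is the latest node of $C_N$, then $C_i=\dots=C_N$. Removing $i$ leaves a graph between $C_{i-1}$ and $\Gamma_{i-1}$, so the rule next reaches $C_{i-1}$. It therefore passes through all the cores $C_N,C_{N-1},\dots$. Since the rule has no memory, its run from $C_N$ onwards is the same for every starting graph $\Gamma_{N'}$ with $N'\ge N$.

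We obtain an infinite chain $K_1\subset K_2\subset\cdots$ of induced subgraphs of $\Gamma$. It has $|K_n|=n$ and contains every nonempty core, and the rule takes $K_n$ to $K_{n-1}$.

The graph $\Gamma_N$ is degree-determined. By Lemma~\ref{lem:delete}(a), so is the graph left after $N-n$ removals. That graph equals $K_n$ when $|C_N|\ge n$, and the probability of this event tends to one as $N\to\infty$. Hence $K_n$ is degree-determined. By Lemma~\ref{lem:delete}(b), the uniformly labeled graphs $G_n$ form an ensemble that is exchangeable, unbiased, and projective with a degree-based map.

It remains to prove sparsity. Fix a small $\eta>0$, and choose $T_\pm$ with $\psi(T_\pm)=(1\pm\eta)n$. Then $T_\pm\ge c\sqrt n$ for some $c>0$. If $n$ is large and \eqref{eq:cores} holds at both times, then $C(T_-)\subset K_n\subset C(T_+)$, and Lemma~\ref{lem:sandwich} gives $\delta(K_n)\le3C\eta$. The complementary event has probability at most $2e^{-c\sqrt n}$, and $\delta(K_n)\le n+\nu+2$ always. Since $\eta$ is arbitrary, $\E\,\delta(G_n)\to0$. \qed

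\subsection{Proof of Proposition~\ref{prop:pa} and of necessity in Theorem~\ref{thm:main}}\label{ssec:nec}

We begin with a switching bound of the type introduced by McKay~\cite{McK}. Let $G$ be uniform among the graphs with degree sequence $\ds$. Let $J$ be the sum of the $1+\max_id_i$ largest degrees, and suppose that $M>2J$.

Suppose that $uv$ is an edge. Choose an ordered edge $(a,b)$ with $a$ outside the closed neighborhood of $u$ and $b$ outside that of $v$. Replace $uv$ and $ab$ by $ua$ and $vb$. There are at least $M-2J$ choices, and each resulting graph arises in at most $d_ud_v$ ways. Hence
\[
 \P(uv\in G)\le\frac{d_ud_v}{M-2J}.
\]
If $\delta(\ds_n)\to0$, then $J=o(n)$. Sum the bound over the nodes $u$ of degree $k$, and separately over all other nodes. The two expected numbers of neighbors add up to $d_v$. So, uniformly in $v$, the expected number of neighbors of $v$ with degree $k$ is
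\begin{equation}\label{eq:sizebias}
 d_v\big(kp_k/\nu+o(1)\big).
\end{equation}

Now take an ensemble as in (a), and couple $G_{2s},\dots,G_s$ by the projective maps. The ensemble is unbiased and the map is degree-based. So, given its degree sequence and $v_n$, the graph $G_n$ is uniform.

Fix $\eps>0$. By \eqref{eq:sizebias} there is $\eta>0$ such that, for large $n$ and $\delta(G_n)\le\eta$, the conditional mean of $X_{n,k}$ is within $\eps\,d(v_n)$ of $d(v_n)kp_k/\nu$. Let $\mathcal E$ be the event that $\delta(G_n)>\eta$ for some $n\in[s,2s]$. Sparsity at a bounded number of sizes in $[s,2s]$, together with Lemma~\ref{lem:sandwich}, shows that $\P(\mathcal E)\to0$.

In the following sums $n$ runs from $s+1$ to $2s$. We have $\sum_nd(v_n)=m(G_{2s})-m(G_s)$, and this has mean $\nu s/2+o(s)$. Therefore
\[
 \Big|\sum_n\E X_{n,k}-\frac{kp_k}\nu\sum_n\E\,d(v_n)\Big|\le\eps\sum_n\E\,d(v_n)+\E\big[m(G_{2s})\ind_{\mathcal E}\big].
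\]
The last term is at most $s\big(\nu\P(\mathcal E)+\E\,\delta(G_{2s})\big)=o(s)$. Since $\eps$ is arbitrary, \eqref{eq:flux} follows.

Next, sum the identity
\[
 N_k(G_n)-N_k(G_{n-1})=\ind\{d(v_n)=k\}+X_{n,k}-X_{n,k+1}
\]
over $n$ and take expectations. The left side gives $sp_k+o(s)$, so \eqref{eq:flux} implies \eqref{eq:birth}. This proves Proposition~\ref{prop:pa}. In particular $b_k\ge0$. Since $r_{k+1}-r_k=2k(k-1)b_k$, condition (b) follows. \qed

\subsection{Proof of Theorem~\ref{thm:any}}\label{ssec:any}

\subsubsection{Rare events and small subgraphs}

Call a sequence of properties $\mathcal A_n$ of multigraphs \emph{rare} if the following holds. Whenever $\delta(\ds_n)\to0$, there is $c>0$ such that the pairing model has property $\mathcal A_n$ with probability at most $e^{-cn}$ for large $n$.

\begin{lemma}\label{lem:rare}
If $(G_n)$ is asymptotically unbiased and sparse with degree distribution $p$, and $\mathcal A_n$ is rare, then $\P(G_n\in\mathcal A_n)\to0$.
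\end{lemma}

\begin{proof}
We first show that the pairing model is simple with probability $e^{-o(n)}$ when $\delta(\ds_n)\to0$; see also~\cite{BR}. Fix $k\ge1$ with $p_k>0$, and let $\eps>0$ be small. Choose $K\ge k$ such that the degrees exceeding $K$ sum to at most $\eps n$. Pair the half-edges of these large nodes first, and require each to be paired to a previously untouched node of degree $k$. Each step succeeds with probability at least $c_0>0$, where $c_0$ does not depend on $\eps$. By (F1), the remaining pairing is simple with probability bounded away from zero. So the multigraph is simple with probability at least a constant times $c_0^{\eps n}$, and $\eps$ is arbitrary.

Now choose $\eta_n\to0$ with $\P(\delta(G_n)>\eta_n)\to0$. Among graphical sequences with $\delta\le\eta_n$, take the one that maximizes the probability of $\mathcal A_n$ for the uniform simple graph. By rarity and the previous paragraph, this probability is at most $e^{-cn}$ for some $c>0$ and large $n$. The same bound then holds for the uniform law $U$ on the graphs with any given histogram that has $\delta\le\eta_n$.

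For any law $P$, the relative entropy of $P$ with respect to $U$ is at least $P(\mathcal A_n)\log(1/U(\mathcal A_n))-\log2$. Apply this conditionally on the histogram of $G_n$, and average:
\[
 \P(G_n\in\mathcal A_n)\le\P(\delta(G_n)>\eta_n)+\frac{B[G_n]+\log2}{cn}\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moment}
Fix $x>0$ and numbers $\omega_j\in[0,1]$ with $\omega_0=1$, and put $F(d)=\sum_j\binom dj\omega_jx^j$. For a set $H$ of edges of the pairing model, let $h_i$ be the degree of node $i$ in $H$. If $\delta(\ds_n)\to0$, then uniformly in $1\le\ell\le M/2$,
\[
 \E\sum_{H\text{ with $\ell$ edges}}\ \prod_i\omega_{h_i}\le\Big(\frac{2\ell}{Mx^2}\Big)^{\ell}\exp\big(n\,\E\log F(D)+o(n)\big).
\]
\end{lemma}

\begin{proof}
A given set of $2\ell$ half-edges is paired within itself with probability
\[
 \prod_{j=1}^\ell\frac{2j-1}{M-2\ell+2j-1}\le\Big(\frac{2\ell}M\Big)^\ell .
\]
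The total weight of all such sets is at most $x^{-2\ell}\prod_iF(d_i)$. Finally $0\le\log F(d)\le xd$, so uniform integrability gives $\frac1n\sum_i\log F(d_i)\to\E\log F(D)$.
\end{proof}

\subsubsection{Proof of part (i)}

Define the \emph{excess} of a multigraph $H$ to be $m(H)-|H|$. Let $f(z)=\sum_kp_kz^k$, and let $\xi$ be the least solution in $[0,1]$ of $f'(\xi)=\nu\xi$. This is the extinction probability of a branch of $\mathcal T$. Since $p$ is supercritical, $\xi<1$ and $f'$ is strictly convex. Hence
\[
 4\beta:=\int_\xi^1\big(\nu z-f'(z)\big)\,dz=\frac\nu2-1+f(\xi)-\frac{\nu\xi^2}2>0 .
\]

\emph{There is a subgraph of large excess.} The union of the components that are not trees has excess $m(G)-n+\kappa$, where $\kappa$ is the number of tree components. In a tree, the values $1-d_i/2$ sum to one. Apply (F2) to the properties ``the root has degree $k$ and lies in a tree component with at most $R$ nodes.'' Outside a rare event, this gives
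\[
 \kappa/n\ge\E\big[(1-D/2)\,\ind\{|\mathcal T|\le R\}\big]-\beta/3 ,
\]
where $D$ is the degree of the root. As $R\to\infty$, the expectation tends to $\sum_k(1-k/2)p_k\xi^k=f(\xi)-\nu\xi^2/2$. By Lemma~\ref{lem:rare}, whp $G_n$ has a subgraph of excess at least $3\beta n$.

\emph{Small subgraphs have small excess.} Choose $y\in(0,1)$ with
\[
 \beta\log(1/y)>\tfrac32\,\E[D(D-1)]+2 .
\]
Use Lemma~\ref{lem:moment} with $x^2=3t/y$, $\omega_1=0$, and $\omega_j=y$ for $j\ge2$. Then $F(d)=1+y\big((1+x)^d-1-xd\big)$, and $\log F(d)\le(xd)^2$. Since $\E D^2<\infty$, dominated convergence gives
\[
 t^{-1}\,\E\log F(D)\to\tfrac32\,\E[D(D-1)]\qquad\text{as }t\downarrow0 .
\]
So for all small $t$ we have $\E\log F(D)\le t\big(\beta\log(1/y)-1\big)$. Fix such a $t$.

For $\ell\le\nu tn$ and large $n$, we have $2\ell/(Mx^2)\le y$. A subgraph with $\ell$ edges, minimum degree at least two and excess at least $\beta tn$ has weight at least $y^{\ell-\beta tn}$. The expected number of such subgraphs is therefore at most
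\[
 y^{\beta tn}\exp\big(n\,\E\log F(D)+o(n)\big)\le e^{-tn+o(n)} .
\]
Removing a node of degree at most one never decreases the excess. Sum over $\ell$ and apply Lemma~\ref{lem:rare}. It follows that whp every subgraph of $G_n$ with at most $\nu tn$ edges has excess less than $\beta tn$.

\emph{Conclusion.} Whp $G_{\lfloor tn\rfloor}$ has at most $\nu tn$ edges and has a subgraph of excess at least $2\beta tn$. After the removal of at most $\beta tn$ edges, a subgraph of excess at least $\beta tn$ remains. Whp no such graph embeds in $G_n$. \qed

\subsubsection{Proof of part (ii)}

Put $g(y)=\min(y,y^3)$. Fix $t\in(0,1)$ and let $x=2\sqrt t$. We claim that
\begin{equation}\label{eq:g}
 \E\,g(xD)\ge\nu t\log2\ge\nu x^2/6 .
\end{equation}
Suppose that the first inequality fails. Use Lemma~\ref{lem:moment} with $\omega_1=\omega_2=\omega$, and $\omega_j=1$ for $j\ge3$. We have $\log\big(1+\sum_{j\ge3}y^j/j!\big)\le g(y)$ for all $y\ge0$. So by dominated convergence we can choose $\omega>0$ such that $A:=\E\log F(D)<\nu t\log2$.

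Consider subgraphs that have $\ell$ edges, with $|\ell-\nu tn/2|\le\eta n$, and at most $\eta n$ nodes of degree one or two. Each has weight at least $\omega^{\eta n}$, and $2\ell/(Mx^2)=1/4+O(\eta)$ for large $n$. Their expected number in the pairing model is thus at most
\[
 \exp\big((A-\nu t\log2+O(\eta))\,n\big).
\]
For small $\eta$ their existence is rare. But by projectivity $G_n$ contains a copy of $G_{\lfloor tn\rfloor}$, which whp is such a subgraph because $p_1=p_2=0$. This contradicts Lemma~\ref{lem:rare} and proves \eqref{eq:g}.

If $\P(D\ge k)\le Kk^{-2}$ for all large $k$, then as $x\downarrow0$
\[
 \E\,g(xD)=\int_0^\infty g'(y)\,\P(xD>y)\,dy\le Kx^2\int_0^\infty\frac{g'(y)}{y^2}\,dy+O(x^3)=4Kx^2+O(x^3).
\]
By \eqref{eq:g}, $K\ge\nu/24$. \qed

\subsubsection{Proof of part (iii)}

If $p_0+p_2=1$, Theorem~\ref{thm:main} applies. Otherwise $p_1>0$, and $\mathcal T$ is almost surely finite. For an unlabeled finite tree $T$ put
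\[
 w(T)=\frac{\nu^{-m(T)}}{|\Aut T|}\prod_{i\in T}d_i!\,p_{d_i}.
\]
By counting plane embeddings, the probability that $\mathcal T$ is isomorphic to $T$ and has root degree $k$ is $N_k(T)w(T)$. Hence $\sum_TN_k(T)w(T)=p_k$. Since $\sum_k(1-k/2)N_k(T)=1$, it follows that $\rho:=\sum_Tw(T)=1-\nu/2\in(0,1)$.

Take independent trees with law $w/\rho$. List their nodes tree by tree, so that every initial segment of a tree is connected. Let $G_n$ be the forest on the first $n$ nodes, labeled uniformly at random. This ensemble is exchangeable. It is projective, with $\pi_n$ the conditional law of the last node.

Let $\kappa$ be the number of components of $G_n$, so that $G_n$ has $m=n-\kappa$ edges. Let $C$ be the last component, and let $c=|C|$. By the law of large numbers, almost surely $N_k/n\to p_k$, $\kappa/n\to\rho$ and $c/n\to0$. Since $\delta$ is bounded on forests, the ensemble is sparse with degree distribution $p$.

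Let $P(G,C)$ be the joint probability of the labeled forest and its last component. Sum over the $(\kappa-1)!$ orders of the other components, and use $|\Aut C|\le c\prod_{i\in C}d_i!$. This gives
\[
 P(G,C)\le\frac{(\kappa-1)!}{n!}\,\rho^{-(\kappa-1)}\,\nu^{-(m-c+1)}\,c\,\prod_id_i!\prod_{i\notin C}p_{d_i}.
\]
Counting pairings gives
\[
 \Omega(N(G))\le\frac{n!}{\prod_kN_k!}\cdot\frac{2^m\,m!}{\prod_id_i!}.
\]
Split the histogram into its parts inside and outside $C$. A multinomial probability is at most one, and there are at most $8^c$ sequences of $c$ nonnegative integers with sum $2c-2$. So
\[
 \frac{n!}{\prod_kN_k!}\prod_{i\notin C}p_{d_i}\le\binom nc8^c .
\]
Multiplying these bounds, and using $\nu<2$ and $\nu/2=1-\rho$, we get
\[
 P(G,C)\,\Omega(N(G))\le\frac{\binom nc\,32^c}{\binom n\kappa\rho^\kappa(1-\rho)^{n-\kappa}} .
\]
The logarithm of the right side is always $O(n)$, and it is almost surely $o(n)$. Its mean is therefore $o(n)$.

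Finally, $\S[G_n]\ge\S[G_n,C]-\log n$. Also $\S[N(G_n)]=O(\sqrt n)$, because the histogram of a forest is determined by a partition of an integer less than $2n$. Substituting in \eqref{eq:bias} gives $B[G_n]=o(n)$. \qed

\subsection{Proofs for power laws and the HSCM}\label{ssec:power}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For $\tau>3$ both distributions have finite variance, so Theorem~\ref{thm:any}(i) applies. Let $\tau\le3$. For the pure power law, $r_k$ vanishes for $k<k_0$, and for $k\ge k_0$ it is proportional to $k^{3-\tau}(1-1/k)(1-2/k)$. So it is nondecreasing. For \eqref{eq:hscm}, the inequality $\Gamma(s+1,y_0)\ge s\,\Gamma(s,y_0)$ gives $(k+1)p_{k+1}\ge(k-\alpha)p_k\ge(k-2)p_k$, which implies \eqref{eq:crit}. In both cases Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hscm}]
Both models are exchangeable mixtures of SCMs, so they are unbiased. Condition on the weights, and apply Lemma~\ref{lem:core} with zero thresholds, $w_i=Y_i$, and $L=\nu n$ or $L=\nu T_{n+1}$. By the law of large numbers its hypotheses hold almost surely, with $\Phi\equiv1$ and $q=1$. So $\delta(G_n)\to0$ in probability. Since $\E[1/T_{n+1}]=1/n$, both models have $\E\,m(G_n)\le\nu(n-1)/2$. By Scheff\'e's lemma, $\E\,\delta(G_n)\to0$. The statement for $\tau>3$ now follows from Theorem~\ref{thm:any}(i).

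Let $\tau\le3$, so that $\alpha\le2$. The density of $Y_1/\sqrt{\nu t}$, multiplied by $t$, is
\[
 \Lambda_t(x)=\alpha\,\big(y_0/\sqrt\nu\big)^\alpha\,t^{1-\alpha/2}\,x^{-\alpha-1}\,\ind\{x\ge y_0/\sqrt{\nu t}\}.
\]
It has total mass $t$, and it is nondecreasing in $t$ because $\alpha\le2$.

Take a Poisson process of unit intensity on $(0,\infty)^2$. Let a point $(x,h)$ arrive at time $\inf\{t:h\le\Lambda_t(x)\}$, and give it weight $x$. The arrival times $T_1<T_2<\cdots$ form a Poisson process of rate one. Given $T_{n+1}=t$, the first $n$ weights, in random order, are independent with density $\Lambda_t/t$.

Form the SCM on all the points, and let $K_n$ be its subgraph on the first $n$ arrivals. With uniformly random labels, $K_n$ is the adjusted HSCM. Given the Poisson process, $K_n$ is degree-determined, and $K_{n-1}$ is obtained by removing its latest node. Lemma~\ref{lem:delete}(b) completes the proof.
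\end{proof}

\end{document}
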